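\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Matchings in subgraphs of hypergraphs with large codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cover case of the Erd\H{o}s matching conjecture holds inside every hypergraph of large codegree, with the optimal leading constant. Let $H$ be a $k$-uniform hypergraph in which every $(k-1)$-set that lies in an edge lies in at least $(k+220k^{2/3}\ln k)s+m_0(k)$ edges. Then every largest subgraph of $H$ without $s+1$ disjoint edges consists of all edges meeting some $s$ vertices. Nothing is assumed about the order or the symmetry of $H$, and the statement is false for codegree $ks$. We obtain the result in a weighted and rainbow form. The main tool is a correlation inequality which extends Feige's $1/e$ bound to Bernoulli variables conditioned on an arbitrary decreasing event.
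\end{abstract}

\section{Introduction}

A \emph{$k$-graph} on a finite set $V$ is a family $H\subseteq\binom Vk$, whose members are called \emph{edges}. A \emph{matching} is a family of pairwise disjoint edges, and $\nu(H)$ is the maximum size of a matching in $H$. For $T\subseteq V$, let $d_H(T)$ be the number of edges containing $T$. The \emph{minimum positive codegree} $\delta^+(H)$ of a nonempty $k$-graph is the least nonzero value of $d_H(T)$ over all $(k-1)$-sets $T$ (see \cite{BLP}). For $W\subseteq V$, let $H_W$ consist of the edges of $H$ that meet $W$, and put
\[
c_s(H)=\max\{|H_W| : |W|\le s\}.
\]
Clearly $\nu(H_W)\le |W|$. We study when no subgraph of $H$ with matching number at most $s$ has more than $c_s(H)$ edges.

When $H$ is the complete $k$-graph on $n$ vertices, this is a problem of Erd\H{o}s \cite{Er}. He conjectured that a largest such subgraph is some $H_W$ or a complete $k$-graph on $k(s+1)-1$ vertices. Frankl \cite{Fr} proved that $H_W$ is optimal for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FK} lowered this to about $5ks/3$ for large $s$. The problem also governs degree conditions for matchings. Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov \cite{AFHRRS} related both questions to tail bounds for sums of independent random variables. Lu, Yu, and Yuan \cite{LYY} used a stability form of Frankl's theorem to determine the $l$-degree threshold for nearly perfect matchings when $l>k/2$.

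The required tail bound, conjectured by Feige \cite{Fe}, was recently proved by Fu, Han, Wang, Yan, Zhang, and Zhou \cite{FHW} and, independently, by Nie and Wei \cite{NW}. Using it, Cao, Liu, and Zhang \cite{CLZ} proved the Erd\H{o}s conjecture for fixed $k$, large $s$, and $n\ge(k+1)s$. Chi, Sun, and Wang \cite{CSW} removed the restriction on $n$. Iarovikova et al.\ \cite{IKK} and Ling \cite{Li} then settled all but finitely many cases. Ling also did so for the rainbow version proposed by Huang, Loh, and Sudakov \cite{HLS}.

These proofs depend on the host $H$ being complete, through shifting or through the near independence of the vertices of a random edge. Other hosts have been studied mainly for $s=1$. Following Chv\'atal \cite{Ch}, Holroyd and Talbot \cite{HT} and Borg \cite{Bo} conjectured that a star is a largest intersecting subfamily of the $k$-th layer of a hereditary family whose maximal members have size at least $2k$; see \cite{Bo,Ku} for results in this direction. In a similar spirit, Huang and Sudakov \cite{HS} studied the Manickam--Mikl\'os--Singhi problem in hosts of large codegree.

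Our main result is that a codegree condition alone suffices, for every $s$, and that asymptotically it need be no stronger than for the complete host. Put
\[
\lambda_k=k+220k^{2/3}\ln k .
\]

\begin{theorem}\label{main}
For every $k\ge2$ there exists $m_0$ such that the following holds for all $s\ge1$. Let $H$ be a $k$-graph with $\delta^+(H)\ge\lambda_ks+m_0$, and let $F\subseteq H$ satisfy $\nu(F)\le s$. Then $|F|\le c_s(H)$, with equality only if $F=H_W$ for some set $W$ of $s$ vertices.
\end{theorem}

The coefficient $\lambda_k=(1+o(1))k$ is asymptotically best possible. Indeed, the complete $k$-graph $H$ on $k(s+1)-1$ vertices has $\delta^+(H)=ks$ and $\nu(H)=s$, but no $s$ vertices meet all its edges. We do not determine the lower order term, and we do not settle the finitely many open cases of the Erd\H{o}s conjecture itself.

We prove a more general statement. A \emph{weighting} is a function $h:\binom Vk\to[0,\infty)$. Write $h(F)=\sum_{e\in F}h(e)$, and let $d_h(T)$ be the total weight of the $k$-sets containing $T$. Let $c_s(h)$ be the largest total weight of the $k$-sets meeting a set of at most $s$ vertices. We call $h$ \emph{$m$-diffuse} if
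\[
h(e)\le d_h(e\setminus\{v\})/m\qquad\text{whenever }v\in e .
\]
The indicator function of a nonempty $k$-graph $H$ is $m$-diffuse exactly when $\delta^+(H)\ge m$. A \emph{rainbow matching} of $F_1,\dots,F_t$ is a choice of pairwise disjoint edges $e_i\in F_i$, one for each $i\in[t]$.

\begin{theorem}\label{rainbow}
For every $k\ge2$ there exists $m_0$ such that the following holds for all $s\ge0$ and $m\ge\lambda_ks+m_0$. For $i\in[s+1]$, let $h_i$ be a nonzero $m$-diffuse weighting of $\binom Vk$ and let $F_i\subseteq\binom Vk$ satisfy $h_i(F_i)\ge c_s(h_i)$. Then $F_1,\dots,F_{s+1}$ have a rainbow matching, or some set of at most $s$ vertices meets every edge of every $F_i$.
\end{theorem}

Theorem~\ref{main} follows by taking every $h_i$ to be the indicator function of $H$ and every $F_i$ to be $F$.

In a general host the vertices of a random edge may be strongly dependent, and $c_s(H)$ is not given by any formula. Thus a numerical tail bound is of no use. We instead compare the tail event directly with the event of meeting a random set of vertices. For a function $x$ on a finite set $Q$, write $x(A)=\sum_{v\in A}x_v$ and $\|x\|=x(Q)$.

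\begin{theorem}\label{ineq}
Let $x:Q\to[0,1]$ and $\rho>0$ satisfy $\rho\|x\|\le1$. Let $\mu:2^Q\to[0,\infty)$ satisfy $\mu(A\cup\{v\})\le\rho\mu(A)$ whenever $v\notin A$. Then
\[
\sum_{A:\,x(A)<1}\mu(A)\ \ge\ \sum_{A\subseteq Q}\mu(A)\prod_{v\in A}(1-x_v).
\]
\end{theorem}

When $\mu$ is the product measure with odds $\rho$, the right-hand side is at least $1/e$, which is Feige's bound for these Bernoulli sums. Theorem~\ref{ineq} says that the comparison survives conditioning on any decreasing event.

We prove Theorem~\ref{rainbow} by induction on $s$. If some $F_i$ has a vertex that can be added to any partial matching, we delete that vertex. Otherwise we proceed as follows:
\begin{itemize}
\item use Theorem~\ref{ineq} to show that a $k$-graph with a fractional vertex cover of size at most $s$ has weight at most $c_s(h)$,
\item deduce that each $F_i$ has a fractional matching of size more than $s+1$ with small load on all pairs, and
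\item turn these fractional matchings into a rainbow matching by a theorem of Kahn \cite{Ka}.
\end{itemize}
The passage through fractional covers follows \cite{AFHRRS}; see also \cite{LYY,CLZ}.

Section 2 contains the basic properties of diffuse weightings, the case of small $s$, and the induction step. In Section 3 we prove Theorem~\ref{ineq}. Section 4 produces the fractional matchings and Section 5 rounds them. In Section 6 we finish the proof and give some consequences.

We close the introduction with some notation. We write $[n]=\{1,\dots,n\}$ and $d_h(v)=d_h(\{v\})$. For $S\subseteq V$, let $h-S$ and $F-S$ be the restrictions of $h$ and $F$ to the $k$-sets disjoint from $S$. For $y:V\to[0,1]$, put
\[
p_y(e)=1-\prod_{v\in e}(1-y_v),\qquad \cov_h(y)=\sum_e h(e)p_y(e).
\]
Note that $y(e)/k\le p_y(e)\le y(e)$. From now on $k\ge2$ is fixed and $\lambda=\lambda_k$.

\section{Hypergraphs with large codegree}

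We begin with three consequences of the codegree condition.

\begin{lemma}\label{basic}
Let $h$ be $m$-diffuse, and let $S\subseteq V$ with $|S|<m$.
\begin{itemize}
\item[(i)] If $|T|<k$ and $v\notin T$, then $d_h(T\cup\{v\})\le\frac{k-|T|}{m}d_h(T)$.
\item[(ii)] If $|T|\le k$ and $T\cap S=\emptyset$, then $d_{h-S}(T)\ge(1-|S|/m)^{k-|T|}d_h(T)$. Moreover, $h-S$ is $(m-|S|)$-diffuse.
\item[(iii)] Let $w\in V$ and $\A,\A'\subseteq\binom Vk$. Suppose that every $e\in\A$ contains $w$, and that $(e\setminus\{w\})\cup\{w'\}\in\A'$ for all $e\in\A$ and $w'\notin S\cup(e\setminus\{w\})$. Then $h(\A)\le\frac{k}{m-|S|}h(\A')$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), sum $h(B\cup\{v\})\le d_h(B)/m$ over the $(k-1)$-sets $B\supseteq T$ not containing $v$. The sum of $d_h(B)$ over all $(k-1)$-sets $B\supseteq T$ is $(k-|T|)d_h(T)$.

By (i), we have
\begin{equation}\label{avoid}
\sum_{v\notin S\cup T}d_h(T\cup\{v\})\ge(k-|T|)(1-|S|/m)\,d_h(T).
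\end{equation}
Since $(k-|T|)d_{h-S}(T)=\sum_{v\notin S\cup T}d_{h-S}(T\cup\{v\})$, the inequality in (ii) follows by downward induction on $|T|$. Its case $|T|=k-1$ shows that $h-S$ is $(m-|S|)$-diffuse.

For (iii), let $e\in\A$ and $T=e\setminus\{w\}$. By \eqref{avoid},
\[
\sum_{w'\notin S\cup T}h(T\cup\{w'\})\ge(1-|S|/m)d_h(T)\ge(m-|S|)h(e).
\]
Now sum over $e\in\A$. Each member of $\A'$ occurs at most $k$ times on the left.
\end{proof}

The next lemma is the pipage rounding of Ageev and Sviridenko \cite{AS}.

\begin{lemma}\label{pipage}
Let $s\ge1$ be an integer and let $y:V\to[0,1]$. Then $\cov_h(y)\le\max\{1,\|y\|/s\}\,c_s(h)$.
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ we have $p_{\theta y}(e)\ge\theta p_y(e)$, since $p_{\theta y}(e)$ is concave in $\theta$. So we may assume $\|y\|\le s$. The function $\cov_h$ is increasing and multilinear, with nonpositive mixed second derivatives. Hence it is convex along any line on which one coordinate increases and another decreases at the same rate. Moving along such lines, we reach a vector with at most one fractional coordinate, without changing $\|y\|$ or decreasing $\cov_h(y)$. Rounding that coordinate up gives the indicator vector of a set of size at most $s$.
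\end{proof}

We will also use the trivial bound
\begin{equation}\label{degsum}
\sum_{v\in S}d_h(v)\le k\,c_s(h)\qquad\text{when }|S|\le s .
\end{equation}

Call $v$ an \emph{$s$-center} of a $k$-graph $F$ if, for every $S\subseteq V\setminus\{v\}$ with $|S|\le ks$, some edge of $F$ contains $v$ and avoids $S$. An \emph{$(s,m)$-system} consists of nonzero $m$-diffuse weightings $h_i$ and $k$-graphs $F_i$ with $h_i(F_i)\ge c_s(h_i)$, for $i\in[s+1]$. It is \emph{good} if it satisfies the conclusion of Theorem~\ref{rainbow}. We first handle systems without centers when $s$ is small.

\begin{lemma}\label{small}
Let $s\ge1$ and $m>k^4s$. An $(s,m)$-system in which no $F_i$ has an $s$-center has a rainbow matching.
\end{lemma}

\begin{proof}
Otherwise the greedy algorithm fails. So for some $i$ there is a set $S$ of at most $ks$ vertices meeting all edges of $F_i$. For each $v\in S$, the edges of $F_i$ through $v$ all meet some set of at most $ks$ other vertices. By Lemma~\ref{basic}(i), their weight is at most $(k^2s/m)d_{h_i}(v)$. Splitting $S$ into $k$ sets of size at most $s$ and using \eqref{degsum}, we obtain $h_i(F_i)\le(k^4s/m)c_s(h_i)<c_s(h_i)$, a contradiction.
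\end{proof}

\begin{lemma}\label{center}
Let $s\ge1$ and $m\ge(k+1)s$. Suppose that all $(s-1,m-1)$-systems are good. Then so is every $(s,m)$-system in which some $F_i$ has an $s$-center.
\end{lemma}

\begin{proof}
Let $v$ be an $s$-center of $F_{s+1}$, say. For $i\in[s]$, the weighting $h_i-\{v\}$ is nonzero and $(m-1)$-diffuse by Lemma~\ref{basic}(ii), and
\[
h_i(F_i-\{v\})\ge c_s(h_i)-d_{h_i}(v)\ge c_{s-1}(h_i-\{v\}).
\]
So these pairs form an $(s-1,m-1)$-system. If it has a rainbow matching, we extend that matching by an edge of $F_{s+1}$ through $v$. Hence we may assume that a set $W\ni v$ with $|W|\le s$ meets all edges of $F_1,\dots,F_s$. We may also assume that some $e\in F_{s+1}$ avoids $W$.

Let $i\in[s]$. Since $h_i(F_i)\ge c_s(h_i)$, the set $W$ attains $c_s(h_i)$, and $F_i$ contains every $k$-set of positive $h_i$-weight that meets $W$. By Lemma~\ref{basic}(ii), any set of fewer than $s$ vertices is avoided by a $k$-set of positive weight, so $c_{s-1}(h_i)<c_s(h_i)$. It follows that $|W|=s$ and that every vertex of $W$ has positive degree in $h_i$.

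Write $W=\{w_1,\dots,w_s\}$. For $i=1,\dots,s$ in turn, choose a $k$-set of positive $h_i$-weight that contains $w_i$ and avoids $e$, $W\setminus\{w_i\}$, and the sets already chosen. Fewer than $(k+1)s$ vertices are forbidden, so Lemma~\ref{basic}(ii) allows this. Together with $e$, these sets form a rainbow matching.
\end{proof}

\section{A correlation inequality}

In this section we prove Theorem~\ref{ineq}. The plan is to write a product measure as a mixture of distributions supported on chains, and to prove the inequality on each chain.

The statistic $G$ below is due to Gaffke \cite{Ga}. The chain distributions, and the idea of inserting one variable at a time, come from the proof of Gaffke's conjecture by Vlassis and Thomas \cite{VT}. The use of Gr\"unbaum's inequality to bound $G$ comes from the proofs of Feige's conjecture \cite{FHW,NW}. We have to integrate a function that is not monotone, so we need an exact decomposition and an exact formula for a product on each chain. We give full proofs of both.

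Let $b_1,\dots,b_n>1$, and let $\xi_0,\dots,\xi_n$ be independent exponential random variables with mean $1$. For $A\subseteq[n]$, define
\[
Z_A=\sum_{i\in A}b_i\xi_i-\sum_{i=0}^n\xi_i,\qquad
G(A)=\P(Z_A\le0),\qquad
g(A)=\E\big[\exp(-Z_A)\1_{Z_A>0}\big].
\]
The function $G$ is decreasing, $G(\emptyset)=1$, and $G([n])=\prod_i b_i^{-1}$. For a maximal chain $\C$, given by $\emptyset=C_0\subset C_1\subset\dots\subset C_n=[n]$, define a probability distribution $\pi_\C$ on $\C$ by
\[
\pi_\C(C_j)=G(C_j)-G(C_{j+1})\quad(j<n),\qquad \pi_\C(C_n)=G(C_n).
\]

\begin{lemma}\label{mean}
For $i\in A$ we have
\begin{equation}\label{step}
G(A\setminus\{i\})-G(A)=b_i\,g(A).
\end{equation}
Moreover, for $n\ge1$ and every maximal chain $\C$,
\begin{equation}\label{product}
\sum_{j=0}^n\pi_\C(C_j)\prod_{i\in C_j}\Big(1-\frac{b_i}{n+1}\Big)=\Big(\frac n{n+1}\Big)^n .
\end{equation}
\end{lemma}

\begin{proof}
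For $r\ge0$, put
\[
P_r(A)=\prod_{i\in A}\Big(1-\frac{rb_i}{1+r}\Big),\qquad
I_r(A)=(1+r)P_r(A)\,\E\big[\exp(rZ_A)\1_{Z_A\le0}\big].
\]
We claim that, for $i\in A$,
\begin{equation}\label{tilt}
I_r(A\setminus\{i\})-I_r(A)=P_r(A\setminus\{i\})\,b_i\,g(A).
\end{equation}
Put $\beta=b_i-1$. Then $Z_{A\setminus\{i\}}=Y-\xi_i$ and $Z_A=Y+\beta\xi_i$, where $Y$ is independent of $\xi_i$. Condition on $Y=y$. Apart from the common factor $P_r(A\setminus\{i\})$, the left-hand side of \eqref{tilt} becomes
\[
(1+r)\E\big[\exp(r(y-\xi_i))\1_{\xi_i\ge y}\big]-(1-r\beta)\E\big[\exp(r(y+\beta\xi_i))\1_{\beta\xi_i\le-y}\big].
\]
For $y>0$ this is $\exp(-y)$. For $y\le0$ it is $\exp(ry)-(\exp(ry)-\exp(y/\beta))=\exp(y/\beta)$. The right-hand side becomes $(1+\beta)\E[\exp(-y-\beta\xi_i)\1_{y+\beta\xi_i>0}]$, which takes the same values in the two cases. This proves \eqref{tilt}, and the case $r=0$ is \eqref{step}.

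By \eqref{step} and \eqref{tilt}, we have $\pi_\C(C_j)P_r(C_j)=I_r(C_j)-I_r(C_{j+1})$ for $j<n$. The only negative term in $Z_{[n]}$ is $-\xi_0$. So, given $Z_{[n]}\le0$, the variable $-Z_{[n]}$ is exponential with mean $1$, and hence $I_r(C_n)=\pi_\C(C_n)P_r(C_n)$. Summing gives
\[
\sum_{j=0}^n\pi_\C(C_j)P_r(C_j)=I_r(\emptyset)=(1+r)^{-n}.
\]
Now take $r=1/n$.
\end{proof}

\begin{lemma}\label{mixture}
Let $A$ contain each $i\in[n]$ independently with probability $1/b_i$. The distribution of $A$ is a convex combination of the distributions $\pi_\C$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix a maximal chain $\C$ in $[n]$ and a further number $b=b_{n+1}>1$. It suffices to consider a set chosen according to $\pi_\C$, to which $n+1$ is added independently with probability $1/b$, and to show that its distribution is a convex combination of chain distributions on $[n+1]$.

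Let $Z_j$, $G_j$, $g_j$ be the values of $Z$, $G$, $g$ at $C_j$ in the system on $[n]$. Put $C_j^+=C_j\cup\{n+1\}$. Let $G_j^-$ and $G_j^+$ be the values of $G$ at $C_j$ and $C_j^+$ in the system on $[n+1]$. Integrating over $\xi_{n+1}$ gives
\[
G_j^-=G_j+g_j,\qquad G_j^+=G_j-g_j',\qquad\text{where }\ g_j'=\E\big[\exp(Z_j/(b-1))\1_{Z_j\le0}\big]>0 .
\]
Put $\theta_j=g_j/(g_j+g_j')$ for $0\le j\le n$, and $\theta_{n+1}=1$. Then
\begin{equation}\label{level}
\theta_jG_j^++(1-\theta_j)G_j^-=G_j\qquad(0\le j\le n).
\end{equation}
We claim that
\begin{itemize}
\item[(a)] $0=\theta_0\le\theta_1\le\dots\le\theta_{n+1}=1$.
\end{itemize}
Since $Z_0\le0$, we have $\theta_0=0$. Let $j<n$ and $C_{j+1}\setminus C_j=\{i\}$. Then $Z_j=Y-\xi_i$ and $Z_{j+1}=Y+(b_i-1)\xi_i$. Here $Y$ is a nonempty sum of independent multiples of exponential variables, so it has a log-concave density $f$. For $z\le0<z'$ and $p,q\ge0$, log-concavity gives
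\[
f(z'-p)f(z+q)\ge f(z-p)f(z'+q).
\]
Average this inequality over independent $p$ and $q$ distributed as $(b_i-1)\xi_i$ and $\xi_i$. The densities $f_j,f_{j+1}$ of $Z_j,Z_{j+1}$ then satisfy $f_{j+1}(z')f_j(z)\ge f_{j+1}(z)f_j(z')$. Multiplying by $\exp(-z'+z/(b-1))$ and integrating over $z\le0<z'$, we get $g_{j+1}g_j'\ge g_{j+1}'g_j$. This proves (a).

Next, with $G_{n+1}^+=0$, we claim that
\begin{itemize}
\item[(b)] $\theta_{j+1}(G_j^+-G_{j+1}^+)=\pi_\C(C_j)/b$ for $0\le j\le n$.
\end{itemize}
For $j=n$ this says $G_n^+=G_n/b$, which is true. Let $j<n$ and $C_{j+1}\setminus C_j=\{i\}$. Apply \eqref{step} on $[n+1]$ to the set $C_{j+1}^+$, once with the element $n+1$ and once with $i$. Comparing the two identities gives
\[
G_j^+-G_{j+1}^+=\frac{b_i}{b}(G_{j+1}^--G_{j+1}^+)=\frac{b_i}{b}(g_{j+1}+g_{j+1}').
\]
Applying \eqref{step} on $[n]$ gives $\pi_\C(C_j)=b_ig_{j+1}$, and (b) follows.

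By (a), we can choose a random $J\in\{0,\dots,n\}$ with $\P(J<j)=\theta_j$ for all $j$. Let $A'$ be drawn from the distribution of the chain
\[
C_0\subset\dots\subset C_J\subset C_J^+\subset\dots\subset C_n^+ .
\]
The first member of this chain containing $C_j$ is $C_j^+$ if $J<j$, and is $C_j$ otherwise. So $\P(A'\supseteq C_j)=G_j$ by \eqref{level}, which means that $A'\cap[n]$ has distribution $\pi_\C$. Also $\P(A'=C_j^+)=\pi_\C(C_j)/b$ by (b). Thus $A'$ has the required distribution.
\end{proof}

We also need the following result from \cite{Gr}.

\begin{lemma}[Gr\"unbaum]\label{grunbaum}
A closed half-space containing the centroid of an $n$-dimensional convex body contains at least an $(n/(n+1))^n$ fraction of its volume.
\end{lemma}

\begin{lemma}\label{two-point}
Let $n\ge1$ and $x_1,\dots,x_n\in(\frac1{n+1},1]$. Let $A$ contain each $i\in[n]$ independently with probability $1/((n+1)x_i)$. Then, for every decreasing function $\phi:2^{[n]}\to[0,\infty)$,
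\[
\E[\phi(A)\psi(A)]\ge0,\qquad\text{where }\ \psi(A)=\1_{x(A)<1}-\prod_{i\in A}(1-x_i).
\]
\end{lemma}

\begin{proof}
Take $b_i=(n+1)x_i$. By Lemma~\ref{mixture}, it suffices to prove the inequality when $A$ has distribution $\pi_\C$. Let $j$ be the last index with $x(C_j)<1$. We first show that
\[
\P(x(A)<1)\ge(n/(n+1))^n .
\]
This is clear if $j=n$. Otherwise, the probability is
\[
1-G(C_{j+1})=\P\Big(\sum_{i\in C_{j+1}}b_iD_i>1\Big),\qquad\text{where }\ D_i=\frac{\xi_i}{\xi_0+\dots+\xi_n}.
\]
The vector $(D_0,\dots,D_n)$ is uniform on an $n$-dimensional simplex. The linear form above is not constant on this simplex, and its value at the centroid is $x(C_{j+1})\ge1$. So Lemma~\ref{grunbaum} gives the bound.

Together with \eqref{product}, this shows that $\E\psi(A)\ge0$. Now $\psi(C_l)\ge0$ for $l\le j$, and $\psi(C_l)\le0$ for $l>j$. Since $\phi$ is decreasing, $\E[\phi(A)\psi(A)]\ge\phi(C_j)\E\psi(A)\ge0$.
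\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Summing $\mu$ over the coordinates with $x_v=0$ preserves the hypothesis, so we may assume that all $x_v$ are positive. Replacing $\mu(A)$ by $\theta^{|A|}\mu(A)$ and letting $\theta\uparrow1$, we may also assume $\rho\|x\|<1$.

Put $n_v=\lceil\rho(n+1)x_v\rceil$, where $n$ is so large that $\sum_vn_v\le n$ and $(n+1)x_v>1$ for all $v$. Give $n_v$ elements of $[n]$ the type $v$ and the value $x_v$. Give the remaining elements no type and the value $1$. Let $A\subseteq[n]$ be the random set of Lemma~\ref{two-point} for these values, and put
\[
\rho_v=\frac{n_v}{(n+1)x_v-1}\ge\rho .
\]
Say that a subset of $[n]$ \emph{represents} $T\subseteq Q$ if it consists of exactly one element of each type in $T$. Then $A$ represents $T$ with probability $\P(A=\emptyset)\prod_{v\in T}\rho_v$. Let $\phi$ be $\mu(T)/\prod_{v\in T}\rho_v$ on the sets representing $T$, and $0$ on the sets that represent nothing. The hypothesis on $\mu$ makes $\phi$ decreasing. Lemma~\ref{two-point}, divided by $\P(A=\emptyset)>0$, is now the desired inequality.
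\end{proof}

\section{Fractional matchings}

A \emph{fractional matching} in $F$ is a function $f:F\to[0,\infty)$ such that every vertex has load at most $1$, where the \emph{load} of a set $T$ is $\sum_{e\supseteq T}f(e)$. The \emph{size} of $f$ is $\sum_ef(e)$. We call $f$ \emph{$\delta$-thin} if every pair of vertices has load at most $\delta$. A \emph{fractional vertex cover} of $F$ is a function $x:V\to[0,1]$ with $x(e)\ge1$ for all $e\in F$.

The intersection of a random edge with a small set $Q$ satisfies the hypothesis of Theorem~\ref{ineq}. However, the support of a fractional cover may be too large to serve as $Q$. We therefore cut a thin layer off the cover and replace its contribution by a constant. This fails on some edges. The extremal examples leave no room for an additive error, so we must bound the weight of these edges in proportion to the slack in Theorem~\ref{ineq}.

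\begin{lemma}\label{fractional}
Let $h$ be $m$-diffuse and let $x:V\to[0,1]$ satisfy $m\ge(\lambda-1)\|x\|$. Then there exists $y:V\to[0,1]$ with $\|y\|\le\|x\|$ such that
\[
h(\{e:x(e)\ge1\})\le\cov_h(y).
\]
\end{lemma}

\begin{proof}
We may assume $t:=\|x\|>0$. Put
\[
\varepsilon=k^{-1/3},\qquad L=32\varepsilon^{-2}\ln(8/\varepsilon),\qquad \ell=(1+\varepsilon)t .
\]
Since $k\ge2$, we have $L\le107k^{2/3}\ln k$, and so $(1+\varepsilon)(k+L)\le\lambda-1$. Thus $m\ge(k+L)\ell$.

If the support of $x$ has at most $L\ell$ vertices, put $\tau=0$. Otherwise choose, by continuity, $\tau>0$ with $\sum_v\min\{x_v/\tau,1\}=L\ell$. Let
\[
u_v=\min\{x_v,\tau\},\qquad Q=\{v:x_v>\tau\},\qquad a=(1+\varepsilon/2)L\tau .
\]
In both cases $\|u\|=L\ell\tau$ and $|Q|\le L\ell$. In particular,
\begin{equation}\label{room}
\frac{k}{m-|Q|}\le\frac1\ell\qquad\text{and}\qquad a=\frac{1+\varepsilon/2}{1+\varepsilon}\cdot\frac{\|u\|}{t}<1 .
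\end{equation}
Define
\[
z_v=\min\Big\{1,\frac{x_v-u_v}{1-a}\Big\},\qquad y_v=z_v+\frac\varepsilon4u_v(1-z_v).
\]
Note that $z$ vanishes outside $Q$, and that $0\le z\le y\le1$. We claim that
\begin{itemize}
\item[(a)] $\|y\|\le t$ and $y\ge\varepsilon x/4$.
\end{itemize}
Indeed, by \eqref{room},
\[
t-\|z\|\ge\frac{\|u\|-at}{1-a}\ge\frac{\varepsilon}{2(1+\varepsilon)}\|u\|\ge\frac\varepsilon4\|u\|,
\]
which gives the first assertion. For the second, $y_v\ge\varepsilon(z_v+u_v)/4$ and $z_v\ge x_v-u_v$.

Let $\D=\{e\in\binom Vk:z(e)<1\}$, and let $\overline\D$ be its complement in $\binom Vk$. Put $\Sigma=\sum_{e\in\D}h(e)p_y(e)$. Next we show that
\begin{itemize}
\item[(b)] $\cov_h(y)\ge h(\overline\D)+\varepsilon\Sigma/2$.
\end{itemize}
For $A\subseteq Q$, let $\mu_0(A)$ be the weight of the $k$-sets $e$ with $e\cap Q=A$. By Lemma~\ref{basic}(iii) with $S=Q$, and by \eqref{room}, we have $\mu_0(A\cup\{v\})\le\mu_0(A)/\ell$ for $v\in Q\setminus A$. Let $\mu(A)=(1+\varepsilon)\mu_0(A)$ if $z(A)\ge1$, and $\mu(A)=\mu_0(A)$ otherwise. Then $\mu(A\cup\{v\})\le\mu(A)/t$. Since $\|z\|\le t$, Theorem~\ref{ineq} applies to $\mu$ and $z$. After rearranging, it reads
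\[
(1+\varepsilon)\sum_{e\in\overline\D}h(e)(1-p_z(e))\le\sum_{e\in\D}h(e)p_z(e).
\]
As $y\ge z$, the same holds with $y$ in place of $z$. Hence
\[
\cov_h(y)-h(\overline\D)=\Sigma-\sum_{e\in\overline\D}h(e)(1-p_y(e))\ge\frac{\varepsilon}{1+\varepsilon}\Sigma,
\]
which proves (b).

It remains to show that $\B=\{e\in\D:x(e)\ge1\}$ has weight at most $\varepsilon\Sigma/2$. If $e\in\D$, then $z_v<1$ for all $v\in e$, so $x(e)-u(e)<1-a$. Thus $u(e)>a$ for every $e\in\B$. In particular $\B=\emptyset$ if $\tau=0$, so assume $\tau>0$. For a family $\A$ of $k$-sets, write $\A_v=\{e\in\A:v\in e\}$. Put $\eta=\varepsilon^2/32$. We claim that
\begin{itemize}
\item[(c)] $h(\B_v)\le\eta\,h(\D_v)$ for every $v\in V$.
\end{itemize}
We may assume $h(\D_v)>0$. Choose $e\in\D_v$ with probability proportional to $h(e)$. The family $\D$ is closed under replacing a vertex by a vertex outside $Q$. So repeated use of Lemma~\ref{basic}(iii) with $S=Q$ gives
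\[
\P(T\subseteq e)\le\ell^{-|T|}\qquad\text{for all }T\subseteq V\setminus\{v\}.
\]
Put $\theta=\varepsilon/4$ and $q_w=\exp(\theta u_w/\tau)-1$. Since $0\le u_w/\tau\le1$, we have $0\le q_w\le(\theta+\theta^2)u_w/\tau$. Expanding the product, we obtain
\[
\E\exp(\theta u(e)/\tau)\le\exp(\theta)\,\E\prod_{w\in e\setminus\{v\}}(1+q_w)\le2\prod_{w\in V}(1+q_w/\ell)\le2\exp\big((\theta+\theta^2)L\big).
\]
Since $a/\tau=(1+2\theta)L$, Markov's inequality gives $\P(u(e)>a)\le2\exp(-\theta^2L)=\eta$. This proves (c).

By (c), $h(\B_v)\le2\eta\,h((\D\setminus\B)_v)$. For $e\in\D\setminus\B$ we have $x(e)<1$, so (a) gives $p_y(e)\ge1-\exp(-\varepsilon x(e)/4)\ge\varepsilon x(e)/8$. Therefore
\[
h(\B)\le\sum_vx_vh(\B_v)\le2\eta\sum_{e\in\D\setminus\B}h(e)x(e)\le\frac{16\eta}{\varepsilon}\Sigma=\frac\varepsilon2\Sigma .
\]
Finally, $\{e:x(e)\ge1\}\subseteq\overline\D\cup\B$, so the lemma follows from (a) and (b).
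\end{proof}

When $F$ has no center, we can gain a constant factor in Lemma~\ref{fractional} by lowering the weights outside $F$. This gain pays for the requirement that the fractional matching be thin.

\begin{lemma}\label{thin}
There exists $\gamma=\gamma(k)\in(0,1/10)$ such that the following holds for every $\delta>0$ and all $s$ sufficiently large in terms of $k$ and $\delta$. Let $h$ be a nonzero $m$-diffuse weighting with $m\ge\lambda s$. Let $F$ be a $k$-graph with $h(F)\ge c_s(h)$ and with no $s$-center. Then $F$ has a $\delta$-thin fractional matching of size at least $(1+\gamma)(s+1)$.
\end{lemma}

\begin{proof}
Put
\[
\kappa=\frac1{2\lambda},\qquad \beta=\Big(1-\frac k\lambda\Big)^{k-1},\qquad \gamma=\frac{\kappa\beta}{8k},
\]
and suppose that there is no such fractional matching. By linear programming duality, there are $x^0:V\to[0,\infty)$ and $z:\binom V2\to[0,\infty)$ such that
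\[
\|x^0\|+\delta\|z\|<(1+\gamma)(s+1)\qquad\text{and}\qquad x^0(e)+z(e)\ge1\quad(e\in F).
\]
Here $z(e)$ is the sum of $z$ over the pairs in $e$. Let $S_0$ consist of $N=\lfloor\gamma s\rfloor$ vertices of largest degree in $h$, and let
\[
F'=\{e\in F: e\cap S_0=\emptyset,\ z(e)>\gamma\}.
\]
We first show that
\begin{itemize}
\item[(a)] $h(F')\le\gamma c_s(h)$.
\end{itemize}
By \eqref{degsum}, every vertex outside $S_0$ has degree at most $kc_s(h)/N$. By Lemma~\ref{basic}(i), every pair outside $S_0$ then has degree at most $k^2c_s(h)/(mN)$. Since $\|z\|\le4s/\delta$ and $m\ge ks$,
\[
h(F')\le\frac{\|z\|}{\gamma}\cdot\frac{k^2c_s(h)}{mN}\le\frac{4k}{\gamma\delta N}\,c_s(h).
\]
This gives (a) for large $s$.

Next we show that
\begin{itemize}
\item[(b)] $h(F\setminus F')\le(1-4\gamma)c_s(h)$.
\end{itemize}
Let $x_v=1$ for $v\in S_0$, and $x_v=\min\{1,x^0_v/(1-\gamma)\}$ otherwise. Then $x$ is a fractional vertex cover of $F\setminus F'$, and $\|x\|\le(1+4\gamma)s$ for large $s$. Let $h'$ be equal to $h$ on $F$ and to $(1-\kappa)h$ elsewhere. Then $h'$ is $(1-\kappa)m$-diffuse. As $\gamma\le1/(8\lambda)$, we have
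\[
(1-\kappa)m\ge(\lambda-1/2)s\ge(\lambda-1)\|x\| .
\]
So Lemma~\ref{fractional} gives $y:V\to[0,1]$ with $\|y\|\le(1+4\gamma)s$ and
\[
h(F\setminus F')\le\cov_{h'}(y)=\cov_h(y)-\kappa\sum_{e\notin F}h(e)p_y(e).
\]
No vertex $v$ is an $s$-center of $F$. So, by Lemma~\ref{basic}(ii), the $k$-sets through $v$ that are not in $F$ have weight at least $\beta d_h(v)$. Hence
\[
\sum_{e\notin F}h(e)p_y(e)\ge\frac1k\sum_{e\notin F}h(e)y(e)\ge\frac\beta k\sum_vy_vd_h(v)\ge\frac\beta k\cov_h(y).
\]
By Lemma~\ref{pipage}, we get $h(F\setminus F')\le(1-8\gamma)\cov_h(y)\le(1-8\gamma)(1+4\gamma)c_s(h)$, and (b) follows.

Since $c_s(h)>0$, (a) and (b) contradict $h(F)\ge c_s(h)$.
\end{proof}

\section{Rainbow matchings}

We round the fractional matchings using the following extension, due to Kahn \cite{Ka}, of the theorems of Frankl and R\"odl \cite{FR} and of Pippenger.

\begin{lemma}[Kahn]\label{kahn}
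For every $r\ge2$ and $\zeta>0$ there exists $\delta>0$ such that every $r$-graph with a $\delta$-thin fractional matching of size $t$ has a matching of size at least $(1-\zeta)t$.
\end{lemma}

This will give edges from all but a few of the $k$-graphs $F_i$. We reserve a random set of vertices for the rest.

\begin{lemma}\label{round}
For every $\gamma\in(0,1)$ there exists $\delta=\delta(k,\gamma)>0$ such that the following holds for all sufficiently large $t$. If each of the $k$-graphs $F_1,\dots,F_t$ has a $\delta$-thin fractional matching of size at least $(1+\gamma)t$, then $F_1,\dots,F_t$ have a rainbow matching.
\end{lemma}

\begin{proof}
Put $\sigma=\gamma/(4k)$ and $\zeta=\sigma^k/(4k^2)$. Let $\delta$ be given by Lemma~\ref{kahn} for $r=k+1$ and $\zeta$. By scaling, we may take a $\delta$-thin fractional matching $f_i$ in $F_i$ of size exactly $(1+\gamma)t$. A maximal matching $M_i$ in $F_i$ has at least $t/k$ edges, because its vertices meet all edges of $F_i$.

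Let $R$ contain each vertex independently with probability $\sigma$, and let $Y_i$ be the sum of $f_i$ over the edges avoiding $R$. Then
\[
\E Y_i\ge(1-k\sigma)(1+\gamma)t\ge(1+\gamma/2)t .
\]
Changing the status of one vertex changes $Y_i$ by at most its load, and the squares of the loads sum to at most $2kt$. By McDiarmid's inequality \cite{Mc}, $\P(Y_i<t)\le\exp(-\gamma^2t/(4k))$. The number of edges of $M_i$ inside $R$ is binomial with mean at least $\sigma^kt/k=4k\zeta t$. By the Chernoff bound and a union bound, for large $t$ we can fix $R$ such that, for every $i\in[t]$,
\begin{itemize}
\item[(a)] $Y_i\ge t$, and
\item[(b)] at least $2k\zeta t$ edges of $M_i$ lie inside $R$.
\end{itemize}

Take new vertices $a_1,\dots,a_t$. Form the $(k+1)$-graph with edges $e\cup\{a_i\}$, for $i\in[t]$ and $e\in F_i-R$, and give $e\cup\{a_i\}$ the value $f_i(e)/Y_i$. Each $a_i$ has load $1$. By (a), each vertex of $V$ has load at most $1$, each pair in $V$ has load at most $\delta$, and each pair $\{v,a_i\}$ has load at most $1/t\le\delta$. So we have a $\delta$-thin fractional matching of size $t$.

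By Lemma~\ref{kahn}, there are pairwise disjoint edges $e_i\in F_i-R$ for all but at most $\zeta t$ indices $i$. For the remaining indices, choose edges of $M_i$ inside $R$ greedily. At each step the earlier choices meet at most $k\zeta t$ of these edges, so (b) leaves an edge available.
\end{proof}

\section{Conclusion}

We now combine the preceding sections, and then record some consequences and open questions.

\begin{proof}[Proof of Theorem~\ref{rainbow}]
Take $\gamma$ from Lemma~\ref{thin}, and then $\delta$ from Lemma~\ref{round}. Let $s_0\ge1$ be such that Lemma~\ref{thin}, and Lemma~\ref{round} with $t=s+1$, hold for all $s\ge s_0$. Put $m_0=k^4s_0$.

We show by induction on $s$ that every $(s,m)$-system with $m\ge\lambda s+m_0$ is good. If $s=0$, then either $F_1$ has an edge, or the empty set meets all its edges. Let $s\ge1$. We have $m\ge(k+1)s$ and $m-1\ge\lambda(s-1)+m_0$. So, by Lemma~\ref{center} and the induction hypothesis, we may assume that no $F_i$ has an $s$-center.

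If $s<s_0$, then $m>k^4s$, and Lemma~\ref{small} gives a rainbow matching. If $s\ge s_0$, then Lemma~\ref{thin} gives each $F_i$ a $\delta$-thin fractional matching of size at least $(1+\gamma)(s+1)$, and Lemma~\ref{round} gives a rainbow matching.
\end{proof}

Let $\D$ be a hereditary family, that is, a family closed under taking subsets. If all its maximal members have size at least $n\ge k$, then its $k$-sets form a $k$-graph of minimum positive codegree at least $n-k+1$. So Theorem~\ref{main} gives the following analogue, for every matching number, of the conjecture of Holroyd and Talbot and of Borg.

\begin{coro}\label{hereditary}
Let $\D$ be a nonempty finite hereditary family whose maximal members have size at least $\lambda_ks+m_0+k-1$. Then every largest family of $k$-sets of $\D$ without $s+1$ pairwise disjoint members consists of all $k$-sets of $\D$ meeting some set of $s$ vertices.
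\end{coro}

This applies, for example, to the independent sets of a matroid of large rank, and to the independent sets of a graph with no small maximal independent set. The term $\lambda_ks$ cannot be replaced by $ks$, whatever the additive constant. To see this, let $\D$ be the power set of a set of size $ks+O_k(1)$ and let $s\to\infty$. A complete $k$-graph on $k(s+1)-1$ vertices then contains almost all $k$-sets of $\D$, while $s$ vertices meet only a $1-(1-1/k)^k+o(1)$ fraction of them.

For fractional matchings no additive constant is needed. Lemmas~\ref{fractional} and \ref{pipage}, together with linear programming duality, give the following statement, in which $k$ may be arbitrarily large compared with $s$.

\begin{coro}
Let $k\ge2$ and $s\ge1$ be integers, and let $H$ be a $k$-graph with $\delta^+(H)\ge(\lambda_k-1)s$. If $F\subseteq H$ has no fractional matching of size greater than $s$, then $|F|\le c_s(H)$.
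\end{coro}

Two questions remain open. First, for complete hosts the best coefficient of $s$ lies in $(k,k+1/2]$, by the result of Chi, Sun, and Wang \cite{CSW}. We do not know whether $\lambda_k$ can be replaced by $k+O(1)$ in Theorem~\ref{main}. The loss of order $k^{2/3}\ln k$ arises only in Lemma~\ref{fractional}. Second, our $m_0$ comes from Lemma~\ref{kahn}, and we have no good bound on it. The corollary above suggests that the condition $\delta^+(H)\ge(1+o(1))k(s+1)$ might suffice uniformly in $s$ as $k\to\infty$.

\end{document}
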